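\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title[Random projections and Gaussian samples]{Random projections are as Gaussian as a Gaussian sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a random vector in $\R^d$ of effective rank $N$, and let $X_\theta$ be its projection onto a Haar-distributed orthonormal $k$-frame. We show that, up to a thin-shell term, the expected bounded-Lipschitz or Wasserstein distance from $X_\theta$ to the Gaussian law is at most $1+o(1)$ times that of the empirical measure of $N$ independent Gaussian vectors. This holds as $N\to\infty$, uniformly in $1\le k\le d$, and the constant $1$ is best possible. For isotropic $X$ it gives the optimal rates $d^{-1/2}$, $\sqrt{\log(d)/d}$ and $\sqrt k\,d^{-1/k}$ for $k=1$, $k=2$ and $k\ge3$, improving on bounds of Meckes and Reeves. Under a thin-shell condition, the worst-case bounded-Lipschitz distance is $\min\{2,\sqrt k\,d^{-1/k}\}+o(1)$. We also find the optimal rates in the quadratic Wasserstein distance and give an application to projection pursuit.
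\end{abstract}

\maketitle

\section{Introduction}

Most low-dimensional marginals of a high-dimensional probability measure look alike. This was discovered by Sudakov \cite{Sud}, and Diaconis and Freedman \cite{DF} gave conditions under which most projections of a large data set are nearly Gaussian. For one-dimensional marginals there is now a detailed quantitative theory: see Bobkov \cite{Bob} and Bobkov, Chistyakov and G\"otze \cite{BCG} for general measures, and Hu \cite{Hu} and Klartag \cite{Kla} for the faster rates of the log-concave case.

Marginals of growing dimension were treated by Meckes \cite{M1}. Let $X$ be a random vector in $\R^d$, normalized so that $\E|X|^2=d$, and put
$$A:=\E\big||X|^2-d\big|,\qquad B:=\sup_{\xi\in\s^{d-1}}\E\ip{X}{\xi}^2.$$
Let $\theta=(\theta_1,\dots,\theta_k)$ be a Haar-distributed orthonormal frame independent of $X$, let $X_\theta:=(\ip X{\theta_1},\dots,\ip X{\theta_k})$, and let $Z$ be a standard Gaussian vector in $\R^k$. Distances involving $X_\theta$ always refer to its conditional law given $\theta$.

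\begin{thm}[Meckes \cite{M1}]\label{meckes}
If $\E X=0$, then the bounded-Lipschitz distance satisfies
$$\E\, d_{BL}(X_\theta,Z)\le \frac{C^kB}{d^{2/(9k+4)}}+\frac{\sqrt k(A+1)+k}{d-1}.$$
\end{thm}

To describe later progress, suppose that $B=1$ and $A=O(\sqrt d)$. In \cite{M2}, Meckes improved the bound to $C(k+\log d)k^{-2/3}d^{-2/(3k+4)}$ and showed that the approximation breaks down at $k\sim 2\log d/\log\log d$; see \cite{AL} for a recent account. With a Gaussian matrix in place of $\theta$, Reeves \cite{Ree} obtained the bound $C(d^{-1/8}+\sqrt k\,d^{-1/(k+4)})$, even for the quadratic Wasserstein distance. This has the right order when $k\ge\sqrt{\log d}$. For fixed $k$, none of these exponents is the right one.

This paper gives the sharp form of Theorem \ref{meckes}. The relevant parameter is the effective rank $N:=\lfloor d/B\rfloor$. Our main result, Theorem \ref{main}, says that apart from a term $2\sqrt kA/d$, the law of $X_\theta$ is asymptotically at least as close to Gaussian as an independent Gaussian sample of size $N$. It holds for all $1\le k\le d$ and needs neither centering nor moments beyond the second. We also determine the best bound in terms of $d,k,A,B$ up to a universal factor, and the exact shape of the transition found in \cite{M2}.

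For independent Gaussian samples in a fixed dimension $k$, the rates are known from the theory of optimal matching \cite{AKT,BL1,Led,T3,LZ}; for the leading constants in such problems see \cite{T1,BB,CGPT,AGGT,HW}. What is new here is that they govern the projections of an arbitrary measure, uniformly in $k$.

We use the following notation. The law of $Z$ is $\gamma$, its density is $\phi$, and $L_N:=\frac1N\sum_{i=1}^N\delta_{Z_i}$ for independent copies $Z_i$ of $Z$. We write $\mu(f)$ for $\int f\,d\mu$. The Wasserstein distance $d_W(\mu,\mu')$ is the supremum of $\mu(f)-\mu'(f)$ over $1$-Lipschitz $f$, and $d_{BL}$ is the supremum over those which also satisfy $|f|\le1$. By duality, these are the optimal transport costs for $|x-y|$ and $\min\{2,|x-y|\}$. The cost for $|x-y|^2$ is $W_2^2$, so that $d_{BL}\le d_W\le W_2$. The letter $D$ stands for either $d_W$ or $d_{BL}$, and
$$[x]_{d_W}:=x,\qquad [x]_{d_{BL}}:=\min\{2,x\}.$$
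Unless stated otherwise, $C$ and $c$ are positive universal constants.

The proof has three steps.

\medskip
{\em 1. Dominate the Laplace transform.}
We reduce to measures on the unit sphere, projected by a Gaussian matrix. The Laplace functional of such a projection is at most that of $L_N$. This is a form of the geometric Brascamp--Lieb inequality \cite{Bar,CLL}, and we include the short stochastic proof (compare \cite{Leh}). It implies that variances, and relative entropies after smoothing, are no larger than for $L_N$.

\medskip
{\em 2. Convert entropy and variance into transport.}
Let $P_t$ be the Ornstein--Uhlenbeck semigroup: with $\rho=e^{-t}$ and $u=\sqrt{1-\rho^2}$, the measure $P_t\mu$ is the law of $\rho Y+uZ$ for $Y\sim\mu$ independent of $Z$. Its kernel with respect to $\gamma$ is
\begin{equation}\label{mehler}
p_t(x,y)=u^{-k}\exp\Big(-\frac{\rho}{2u^2}\big(|x-y|^2-(1-\rho)(|x|^2+|y|^2)\big)\Big).
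\end{equation}
For a probability measure $h\gamma$ put $\Ent(h\gamma):=\gamma(h\log h)$. We use three known inequalities, from \cite{T2}, \cite{OV} and \cite{Led} (see also \cite[Section 3]{LZ}) respectively:
\begin{align}
W_2^2(\mu,\gamma)&\le2\Ent(\mu),\label{tal}\\
W_2^2(P_t\mu,P_{t'}\mu)&\le(t'-t)\Ent(P_t\mu)\qquad(t<t'),\label{ov}\\
W_2^2(h\gamma,\gamma)&\le8\int_0^\infty\|P_s(h-1)\|_{L^2(\gamma)}^2\,ds.\label{sob}
\end{align}
(For \eqref{ov}, the squared $W_2$-speed of $t\mapsto P_t\mu$ is at most $-\frac{d}{dt}\Ent(P_t\mu)$; integrate and apply the Cauchy--Schwarz inequality.) This step gives the optimal rates, and the optimal constant when $k$ is large.

\medskip
{\em 3. Identify the constant for fixed $k$.}
For $k\le2$, the distance comes from scales at which fluctuations are Gaussian. There we use a martingale comparison in the spirit of Hajek \cite{Haj} and Eldan, Mikulincer and Zhai \cite{EMZ}. For $k\ge3$, it comes from the scale of individual points. There we represent the measure as the mean of a determinantal process and show that the projection of this process is locally Poisson. The process is supplied by the following result.

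\begin{thm}[Macchi, Soshnikov; see \cite{HKPV}]\label{dpp}
Let $\nu$ be a probability measure on $\s^{d-1}$, and let $K$ be a continuous symmetric kernel whose operator on $L^2(\nu)$ has finite rank and spectrum in $[0,1]$. Then there is a random finite set $\cS\subset\s^{d-1}$ whose points have intensity $K(v,v)\,d\nu(v)$ and whose ordered pairs of distinct points have intensity
$\big(K(v,v)K(w,w)-K(v,w)^2\big)\,d\nu(v)\,d\nu(w)$.
\end{thm}

\section{Random Projections}

Throughout this section $1\le k\le d$, $\E|X|^2=d$ and $N=\lfloor d/B\rfloor\in[1,d]$. Define
\begin{align*}
r_1(N)&:=\frac1{\sqrt N},& r_2(N)&:=\sqrt{\frac{\log(eN)}N},\\
s_1(N)&:=\sqrt{\frac{\log(e\log(eN))}{N}},& s_2(N)&:=\frac{\log(eN)}{\sqrt N},
\end{align*}
and, for $k\ge3$,
$$r_k(N)=s_k(N):=\sqrt k\,N^{-1/k},\qquad m_k(N):=\sqrt{2k\big(1-\sqrt{1-N^{-2/k}}\big)}.$$
Note that
\begin{equation}\label{mk}
m_k(N)=r_k(N)\left(\frac{2}{1+\sqrt{1-N^{-2/k}}}\right)^{1/2}\in\big[r_k(N),\sqrt2\,r_k(N)\big].
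\end{equation}

\begin{thm}\label{upper}
For every $X$ as above,
\begin{align}
\E\, d_{BL}(X_\theta,Z)\le\E\, d_W(X_\theta,Z)&\le Cr_k(N)+\frac{2\sqrt k\,A}d,\label{up1}\\
\E\, W_2^2(X_\theta,Z)&\le Cs_k(N)^2+Ck\,\E\Big(\frac{|X|}{\sqrt d}-1\Big)^2.\label{up2}
\end{align}
For $k\ge3$, the term $Cr_k(N)$ may be replaced by $(1+Ck^{-1/4})\,m_k(N)$.
\end{thm}

For $1\le N\le d$, let $X^\triangle$ be uniform on the $N+1$ vertices of a regular simplex centered at $0$, with vertices in $\sqrt d\,\s^{d-1}$. It has mean zero, $A=0$ and $B=d/N$.

\begin{thm}\label{lower}
Let $1\le k,N\le d$, and let $\mu$ be either $L_N$ or the conditional law of $X^\triangle_\theta$. Then
$$\E\, D(\mu,\gamma)\ge c\,[r_k(N)]_D,\qquad \E\, W_2^2(\mu,\gamma)\ge c\,s_k(N)^2,$$
and $\E\, D(\mu,\gamma)\ge(1-Ck^{-1/4})[m_k(N)]_D$ for $k\ge3$. Moreover, for each $a\in[0,1]$ there is a centered $X$ with $B=d/N$, $A\le ad$ and
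$$\E\, D(X_\theta,Z)\ge c\,\big[r_k(N)+\sqrt k\,a\big]_D.$$
\end{thm}

\begin{thm}\label{main}
There is a universal sequence $\epsilon_N\to0$ such that, for all $1\le k\le d$, every $X$ as above, and $D\in\{d_{BL},d_W\}$,
$$\E\, D(X_\theta,Z)\le(1+\epsilon_N)\,\E\, D(L_N,\gamma)+\frac{2\sqrt k\,A}{d}.$$
If $k\ge2$, then $\E\, D(X_\theta^\triangle,Z)\ge(1-\epsilon_N)\,\E\, D(L_N,\gamma)$. For all $k$ and $N$, if $X$ is uniform on $\{\sqrt d\,e_1,\dots,\sqrt d\,e_N\}$, then $\E\, D(X_\theta,Z)\to\E\, D(L_N,\gamma)$ as $d\to\infty$.
\end{thm}

\begin{cor}\label{profile}
Fix $L\ge0$. As $d\to\infty$, uniformly in $1\le k\le d$,
$$\sup\Big\{\E\, d_{BL}(X_\theta,Z):\ \E XX^T=I_d,\ A\le L\sqrt d\Big\}=\min\big\{2,\sqrt k\,d^{-1/k}\big\}+o(1).$$
In particular, if $k_*\log k_*=2\log d$ and $k=k_*+(\tau+o(1))k_*/\log k_*$ with $\tau\in\R$, then the supremum tends to $\min\{2,e^{\tau/2}\}$.
\end{cor}

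If $\E|X|^2=\sigma^2d$, applying Theorem \ref{upper} to $X/\sigma$ and rescaling bounds the distances from $X_\theta$ to $\sigma Z$.

Theorem \ref{upper} also improves the general bound of \cite{Ree} on $\E W_2^2$, which contains the term $k\beta^{4/(k+4)}$, where $\beta=\|\E XX^T\|_{HS}/d$. Indeed, deleting the component of $X$ along the eigenvalues of $\E XX^T$ above $d/n$ changes $X$ by at most $\beta\sqrt{nd}$ in $L^2$. Hence $s_k(N)^2$ in \eqref{up2} may be replaced by $s_k(n)^2+kn\beta^2$ for any $n\ge1$ (trivially so if $n\beta^2>1/2$). For $k\ge3$, optimizing $n$ gives $Ck\beta^{4/(k+2)}$.

We do not know whether the upper bound in Theorem \ref{main} holds with $\epsilon_N=0$, and we do not identify the best constant for $W_2$ when $k$ is fixed.

\medskip

The proofs share the following setting. Let $\M_N$ be the set of probability measures $\nu$ on $\s^{d-1}$, for any $d$, such that
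$$N\int\ip v\xi^2d\nu(v)\le|\xi|^2\qquad(\xi\in\R^d).$$
Taking traces shows that $d\ge N$. Let $G$ be a $k\times d$ matrix of independent standard Gaussians. Write $\nu_G$ for the image of $\nu$ under $G$, and $\nu_\theta$ for its image under $\sqrt d\,\theta^T$, where $\theta$ is viewed as a $d\times k$ matrix. Then $\E\nu_G=\gamma$. The uniform measure on $N$ orthonormal vectors lies in $\M_N$, and for it $\nu_G$ is distributed as $L_N$. We call this the {\em orthonormal case}.

\begin{lem}\label{dom}
Let $\nu\in\M_N$. For bounded measurable $f$, $t>0$ and $0<s\le1$,
\begin{align}
\E\, e^{N\nu_G(f)}&\le\gamma(e^f)^N=\E\, e^{NL_N(f)},\label{lap}\\
\Var\nu_G(f)&\le\gamma(f^2)/N,\label{var}\\
\E\Ent(P_t\nu_G)&\le\E\Ent(P_tL_N)\le s^{-1}(1-s^2\rho^2)^{-k/2}(Nu^k)^{-s}.\label{ent}
\end{align}
\end{lem}

\begin{proof}
Let $G_t$ be a matrix of independent Brownian motions with $G_1=G$, and let $\nu_t$ be the image of $\nu$ under $G_t$. Any $k\times d$ matrix $T$ satisfies $N\int|Tv|^2d\nu\le\|T\|_{HS}^2$. By duality and the Cauchy--Schwarz inequality, every bounded vector field $F$ therefore satisfies
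\begin{equation}\label{bessel}
N\Big\|\int F(G_tv)\,v^T\,d\nu(v)\Big\|_{HS}^2\le\nu_t(|F|^2),
\end{equation}
with equality in the orthonormal case.

Let $H_tf(x):=\E f(x+\sqrt t\,Z)$. For smooth compactly supported $f$, put $g_t=\log H_{1-t}e^f$ and $M_t=N\nu_t(g_t)$. Each $G_tv$ is a standard Brownian motion, so It\^o's formula gives
$$dM_t=N\ip{\int\nabla g_t(G_tv)\,v^Td\nu(v)}{dG_t}-\frac N2\nu_t(|\nabla g_t|^2)\,dt.$$
By \eqref{bessel}, $e^{M_t}$ is a supermartingale, which gives \eqref{lap}. Since $\E\nu_G=\gamma$, the inequality extends to bounded $f$ by uniformly bounded approximation in $L^1(\gamma)$. Applying it to $\epsilon f$ and comparing the terms of order $\epsilon^2$ gives \eqref{var}.

The densities of $P_t\nu_G$ and $P_tL_N$ with respect to $\gamma$, at a point $y$, are $h=\nu_G(p_t(\cdot,y))$ and $h_N=L_N(p_t(\cdot,y))$. Both have mean $1$, and $\E e^{-zh}\le\E e^{-zh_N}$ for $z>0$ by \eqref{lap}. The identity
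$$h\log h-h+1=\int_0^\infty\big(e^{-zh}-e^{-z}+ze^{-z}(h-1)\big)\frac{dz}{z^2},$$
whose integrand is nonnegative, then shows that $\E\, h\log h\le\E\, h_N\log h_N$.

The rest is the standard channel resolvability estimate (cf.\ \cite{Hay}). With $p=p_t(Z_1,y)$, symmetry and Jensen's inequality give
$$\E\, h_N\log h_N=\E\, p\log h_N\le\E\, p\log(1+p/N)\le s^{-1}N^{-s}\,\E\, p^{1+s}.$$
Integrate in $y$. A Gaussian integration in the variables $x\pm y$ gives $\iint p_t^{1+s}d\gamma\,d\gamma=u^{-sk}(1-s^2\rho^2)^{-k/2}$, and \eqref{ent} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We first bound the distance to $\gamma$ from $\nu_G$, for $\nu\in\M_N$, then from $\nu_\theta$, and finally from $X_\theta$. Coupling $Y$ with $\rho Y+uZ$ shows that
\begin{equation}\label{smooth}
\E\, W_2^2(\nu_G,P_t\nu_G)\le k(1-\rho)^2+ku^2=2k(1-\rho).
\end{equation}

{\em The case $k\ge3$.} We claim that
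\begin{equation}\label{gauss3}
\big(\E\, W_2^2(\nu_G,\gamma)\big)^{1/2}\le(1+Ck^{-1/4})\,m_k(N).
\end{equation}
For $N=1$, use the independent coupling. For $N\ge2$, let $u_j=2^jN^{-1/k}$, and let $j_*\ge0$ be the first index with $u_{j_*}\ge1/4$. For $j\le j_*$, let $t_j$ be the time at which $u=u_j$. If $1\le j\le j_*$, then $u_j<1/2$ and so $t_j\le u_j^2$. Taking $s=\sqrt{2/k}$ in \eqref{ent} gives
$$\E\Ent(P_{t_j}\nu_G)\le C\sqrt k\,2^{-j\sqrt{2k}}\le C\sqrt k\,2^{-j\sqrt6}.$$
Use \eqref{smooth} up to time $t_0$, then \eqref{ov} on each $[t_j,t_{j+1}]$, and \eqref{tal} at time $t_{j_*}$. The left side of \eqref{gauss3} is then at most
$$m_k(N)+Ck^{1/4}\Big(\sum_{j<j_*}u_{j+1}2^{-j\sqrt6/2}+2^{-j_*\sqrt6/2}\Big)\le m_k(N)+Ck^{1/4}u_0,$$
because $\sqrt6>2$ and $2^{-j_*}\le4u_0$. As $m_k(N)\ge\sqrt k\,u_0$, the claim follows.

{\em The case $k\le2$, for $d_W$.} Let $\zeta=\nu_G-\gamma$. We construct random $J(y)\ge0$ and $\Delta\ge0$ such that, for all Lipschitz $f$,
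\begin{equation}\label{flux}
|\zeta(f)|\le\int|\nabla f|\,J\,dy+\|\nabla f\|_\infty\,\Delta,\qquad \E J(y)\le Cr_k(N)e^{-|y|^2/8},
\end{equation}
where $\Delta=0$ if $k=1$, and $\E\Delta\le CN^{-1/2}$ if $k=2$. This gives $\E\, d_W(\nu_G,\gamma)\le Cr_k(N)$.

For $k=1$, take $J(y)=|\zeta((-\infty,y])|$ and apply \eqref{var} to the smaller of the two tails. For $k=2$, the integrable field $K(z)=z|z|^{-2}\phi(z)$ has divergence $\delta_0-\phi$, so
$$f(x)=(f*\phi)(x)+\int\ip{K(x-y)}{\nabla f(y)}dy.$$
Take $J(y)=|\zeta(K(\cdot-y))|$ and $\Delta=d_W(\nu_G*\gamma,\gamma*\gamma)$. Then $\Delta=\sqrt2\,d_W(P_t\nu_G,\gamma)$ with $\rho^2=1/2$, and \eqref{tal} and \eqref{ent} with $s=1$ give the bound on $\E\Delta$. Splitting $K$ at $|z|=\delta:=N^{-1/2}$ and applying \eqref{var} to the outer part yields
$$\E J(y)\le2\int_{|z|\le\delta}|K(z)|\phi(y+z)\,dz+\Big(\frac1N\int_{|z|>\delta}|K(z)|^2\phi(y+z)\,dz\Big)^{1/2}.$$
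Since $\phi(z)\phi(y+z)\le e^{-|y|^2/4}$, this proves \eqref{flux}.

{\em The case $k\le2$, for $W_2$.} We use Ledoux's truncation \cite{Led}. Let $\Omega$ be the centered ball of radius $R=2\sqrt{\log(eN)}$, so that $\int_{\Omega^c}(1+|x|^2)d\gamma\le C/N$. Put $\mu=\nu_G|_\Omega+\nu_G(\Omega^c)\gamma$ and $t=1/N$. Then $\E W_2^2(\nu_G,\mu)\le C/N$. Since $P_t$ contracts $W_2$, \eqref{smooth} gives $\E W_2^2(\nu_G,P_t\mu)\le C/N$. If $P_t\mu=h\gamma$, then
$$P_s(h-1)(y)=\int_\Omega\big(p_{s+t}(x,y)-1\big)\,d\nu_G(x).$$
The mean of this function is $P_{s+t}(\one_\Omega-\gamma(\Omega))$, whose squared $L^2(\gamma)$ norm is at most $e^{-2s}\gamma(\Omega^c)$. Bounding its variance by \eqref{var}, and using \eqref{sob} and the semigroup property, we get
$$\E\, W_2^2(P_t\mu,\gamma)\le\frac CN+\frac4N\int_{2/N}^\infty\int_\Omega\big(p_s(x,x)-1\big)\,d\gamma(x)\,ds.$$
By \eqref{mehler}, the inner integral is at most
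$$\min\big\{(1-e^{-s})^{-k}-1,\ CR^k(1-e^{-2s})^{-k/2}\big\}.$$
The double integral is therefore at most $C\log R$ for $k=1$ and $CR^2\log(eN)$ for $k=2$. Thus
\begin{equation}\label{gauss2}
\E\, W_2^2(\nu_G,\gamma)\le Cs_k(N)^2.
\end{equation}

{\em From $G$ to $\theta$.} Write $G=\sqrt d\,S\theta^T$ with $S=(GG^T/d)^{1/2}$. The frame $\theta$ is Haar distributed and independent of $S$. As quadratic forms, $\E(S-I)^2\le\E(S^2-I)^2=\frac{k+1}dI$. Hence
\begin{equation}\label{polar}
\E\, W_2^2(\nu_\theta,\nu_G)\le k(k+1)/d.
\end{equation}
For $k\le2$ this is at most $6/N$, so the bounds above hold for $\nu_\theta$. So does \eqref{gauss3}. Indeed, if $k\ge3$ and $d\ge k^2$, then
$$\frac{\sqrt{k(k+1)/d}}{m_k(N)}\le\sqrt{2k}\,d^{1/k-1/2}\le\sqrt{2k}\,k^{2/k-1}\le Ck^{-1/2}.$$
If $d<k^2$, then $N^{-2/k}\ge k^{-4/k}$, whence $\sqrt{2k}\le(1+Ck^{-1/4})m_k(N)$, and the independent coupling suffices.

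{\em From the sphere to $X$.} Write $X=\sqrt d\,RU$ with $R\ge0$ and $|U|=1$, and define $\nu$ by $\nu(f)=\E[R^2f(U)]$. This is a probability measure, and it lies in $\M_N$ because $B/d\le1/N$. If $f$ is $1$-Lipschitz on $\R^d$ and $f(0)=0$, then
$$|\E f(RU)-\nu(f)|\le\E|R-1|+\E|R^2-1|\le2A/d.$$
Project an optimal coupling, chosen independently of $\theta$. Since $\E|\sqrt d\,\theta^Tx|^2=k|x|^2$, we obtain
\begin{equation}\label{radial}
\E\, d_W(X_\theta,\nu_\theta)\le2\sqrt k\,A/d.
\end{equation}
This proves \eqref{up1} and its refinement.

For \eqref{up2}, let $U'=U$ if $R\ge1/2$, and otherwise let $U'$ be an independent uniform point of $\s^{d-1}$. Then $|RU-U'|\le3|R-1|$, and $\E\ip{U'}\xi^2\le(4B+1)/d\le5/N$ for unit $\xi$. The law of $U'$ thus lies in $\M_{N'}$ with $N'=\max\{1,\lfloor N/5\rfloor\}$. Since $s_k(N')\le Cs_k(N)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
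A ball of radius $r$ has Gaussian measure at most $(r\sqrt{e/k})^k$. Hence $n$ balls of radius $\frac14\sqrt k\,n^{-1/k}$ cover at most half of $\gamma$, and every probability measure $\mu$ carried by $n$ points satisfies
\begin{equation}\label{atoms}
D(\mu,\gamma)\ge\tfrac18\big[\sqrt k\,n^{-1/k}\big]_D.
\end{equation}
From now on let $n=N+1$. Then \eqref{atoms} gives the first two bounds if $k\ge3$ or if $N$ is bounded.

Next let $k$ be large. Given $\mu$, let $(Y,Z)$ be an optimal coupling of $\mu$ and $\gamma$ for $D$; then $Z$ is independent of $\mu$. The variable $|Y|^2$ is either $\chi^2_k$ or the squared length of $k$ coordinates of a uniform point of $\sqrt d\,\s^{d-1}$. In both cases it has mean $k$ and variance at most $2k$. Choose $t$ so that $u=n^{-1/k}$; then $\rho\ge ck^{-1/2}$. Summing over the atoms of $\mu$ gives $\E\, p_t(Y,Z)\le n$. By Markov's inequality and \eqref{mehler}, with probability at least $1-\exp(-k^{1/4})$,
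$$|Y-Z|^2\ge(1-\rho)\big(|Y|^2+|Z|^2-4k^{1/4}/\rho\big).$$
By Chebyshev's inequality, $|Y|^2$ and $|Z|^2$ both exceed $k-k^{3/4}$ with probability at least $1-4k^{-1/2}$. Hence $\E D(\mu,\gamma)\ge(1-Ck^{-1/4})[m_k(n)]_D$. By \eqref{mk}, $m_k(n)\ge(1-Ck^{-1/2})m_k(N)$, which gives the third bound.

Now let $k\le2$ and let $N$ be large. The bound $\E W_2^2(L_N,\gamma)\ge cs_k(N)^2$ is proved in \cite{BL1} for $k=1$ and in \cite{T3} for $k=2$; see also \cite{LZ}. The empirical measure of $N$ uniform points of $[0,1]^k$ has expected $d_W$-distance at least $cr_k(N)$ from the uniform law; for $k=2$ this is the theorem of \cite{AKT}. Applying the normal distribution function to each coordinate sends $\gamma$ to that law, and sends $x,y$ to points at distance at most $\min\{2,|x-y|\}$. So $\E\, d_{BL}(L_N,\gamma)\ge cr_k(N)$.

The images under $G$ of the normalized vertices of the simplex can be realized as $\sqrt{n/N}(Z_i-\bar Z)$, $i\le n$, where $\bar Z=\frac1n\sum Z_i$. With \eqref{polar}, this gives for every $k$ a coupling such that
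\begin{equation}\label{simplex}
\E\, W_2^2(X_\theta^\triangle,L_{N+1})\le Ck^2/N.
\end{equation}
This error is negligible compared with $s_1^2$, $s_2^2$ and $r_2^2$, so only $r_1$ remains. For $k=1$, $X^\triangle_\theta$ is uniform on points $\alpha Z_i+\alpha'$, where $\sqrt n(\alpha-1)$ and $\sqrt n\,\alpha'$ are tight. Choose a nonzero, even, smooth, compactly supported $f$ with $|f|,|f'|\le1$ and $\E Zf'(Z)=0$. Since also $\E f'(Z)=0$, Taylor's formula shows that $\sqrt n(\mu(f)-L_n(f))\to0$ in probability. The central limit theorem now gives $\E|\mu(f)-\gamma(f)|\ge c/\sqrt N$.

For the last assertion, let $h=1$ if $D=d_W$ and $h=k^{-1/2}$ if $D=d_{BL}$. Let $R_0\ge0$ be independent of $Z$, with $R_0^2=1\pm h$ equally likely. Then $D(R_0Z,Z)\ge ch\sqrt k$. Indeed, the distance is positive for each $k$, so it is enough to let $k\to\infty$. For $h=1$, test against $\big||y|-\sqrt k\big|$. For $h=k^{-1/2}$, the variables $|R_0Z|-\sqrt k$ and $|Z|-\sqrt k$ have different limit laws.

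Let $R=R_0$ with probability $q=\min\{1,a/h\}$ and $R=1$ otherwise, independently of $X^\triangle$. The vector $X=RX^\triangle$ is centered, with $B=d/N$ and $A=qhd\le ad$. By the triangle inequality,
$$D(X_\theta,Z)+\sqrt2\,D(X_\theta^\triangle,Z)\ge D(RZ,Z)=qD(R_0Z,Z)\ge c\,[\sqrt k\,a]_D.$$
Thus either $X$ or $X^\triangle$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The last assertion follows from \eqref{polar}. For the first, by \eqref{radial}, it is enough to bound $\E D(\nu_\theta,\gamma)$ for $\nu\in\M_N$. The preceding two proofs show that, for all $N$ and $k$,
$$\frac{\E D(\nu_\theta,\gamma)}{\E D(L_N,\gamma)}\le1+Ck^{-1/4},\qquad\frac{\E D(X^\triangle_\theta,Z)}{\E D(L_N,\gamma)}\ge1-Ck^{-1/4}.$$
So we may fix $k$ and let $N\to\infty$. From here on constants may depend on $k$, and all error terms are uniform in $\nu\in\M_N$. By Theorem \ref{lower}, errors $o(r_k(N))$ are negligible. The assertion about $X^\triangle$ thus follows from \eqref{simplex} and $\E\, d_W(L_N,L_{N+1})\le C/N$.

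{\em Reduction to $\nu_G$.} It suffices to prove
\begin{equation}\label{goal}
\E D(\nu_G,\gamma)\le\E D(L_N,\gamma)+o(r_k(N)).
\end{equation}
For $k\ge2$ this is clear from \eqref{polar}. For $k=1$, the matrix $S$ used there is a scalar. The event $\mathcal E=\{|S^2-1|\le d^{-1/4}\}$ has probability $1-O(e^{-c\sqrt d})$. Division by $S$ maps $\nu_G$ to $\nu_\theta$, and maps $\gamma$ to a measure $\gamma^S$. Put $\bar\gamma=\E[\gamma^S\mid\mathcal E]$. Since $S$ and $\theta$ are independent, convexity gives
$$\E D(\nu_\theta,\bar\gamma)\le\E\big[D(\nu_\theta,\gamma^S)\mid\mathcal E\big]\le(1+o(1))\,\E D(\nu_G,\gamma).$$
For $1$-Lipschitz $f$, differentiating the Gaussian density shows that the first two derivatives of $x\mapsto\E f(Z/\sqrt x)$ are bounded by $C$ on $[\frac12,2]$. Given $\mathcal E$, the first two moments of $S^2-1$ are $O(1/d)$. Hence $d_W(\bar\gamma,\gamma)=O(1/d)$, which is negligible.

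{\em Proof of \eqref{goal} for $k\le2$.} Let $\zeta=\nu_G-\gamma$, and let $\F$ be the class of test functions defining $D$. Fix $T\ge1$, and let $\F_T\subset\F$ consist of the functions that are $4T$-periodic in each coordinate. By repeated reflection, every $f\in\F$ agrees on $[-T,T]^k$ with a member of $\F_T$. So \eqref{flux} gives
\begin{equation}\label{periodic}
\E D(\nu_G,\gamma)\le\E\sup_{f\in\F_T}\zeta(f)+(\delta_T+o(1))\,r_k(N),
\end{equation}
where $\delta_T$, here and below, depends only on $T$ and $k$ and tends to $0$ as $T\to\infty$.

We remove the high frequencies as in \cite{BL2}. The Fourier coefficients of $f\in\F_T$, indexed by $\omega\in\frac\pi{2T}\Z^k$, satisfy $\sum|\omega|^2|\hat f(\omega)|^2\le1$. Put $\tau=N^{-2/k}$ and $\Lambda=1/s_k(N)$, and let $f^\flat$ be the part of the Fourier series of $H_\tau f$ with $|\omega|\le\Lambda$. By the Cauchy--Schwarz inequality and \eqref{var},
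\begin{equation}\label{high}
\E\sup_{f\in\F_T}|\zeta(f-f^\flat)|\le2\sqrt{k\tau}+\bigg(\frac1N\sum_{|\omega|>\Lambda}\frac{e^{-\tau|\omega|^2}}{|\omega|^2}\bigg)^{1/2}=o(r_k(N)),
\end{equation}
since the sum is $O(1/\Lambda)$ for $k=1$ and $O(\log\log N)$ for $k=2$.

List the functions $|\omega|^{-1}\cos\ip\omega x$ and $|\omega|^{-1}\sin\ip\omega x$, for $0<|\omega|\le\Lambda$, as $f_1,\dots,f_m$; then $m=O(\Lambda^k)$. Up to an additive constant, $f^\flat=\sum a_jf_j$ with $\sum a_j^2\le1$. Consequently
$$\sqrt N\sup_{f\in\F_T}\zeta(f^\flat)=\Psi(Y_1),\qquad Y_t:=\sqrt N\big(\nu_t(H_{1-t}f_j)-\gamma(f_j)\big)_{j\le m},$$
where $\Psi$ is convex, $1$-Lipschitz and does not depend on $\nu$, and $\nu_t$ is as in the proof of Lemma \ref{dom}. The process $Y_t$ is a martingale starting at $0$. Let $\Gamma_t\,dt$ be its matrix of quadratic covariations. Applying \eqref{bessel} to linear combinations of the fields $\nabla H_{1-t}f_j$ gives
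$$\Gamma_t\le\Sigma_t(\nu_t),\qquad\text{where}\quad\Sigma_t(\mu)_{ij}:=\mu\big(\ip{\nabla H_{1-t}f_i}{\nabla H_{1-t}f_j}\big),$$
with equality in the orthonormal case.

Take an independent Brownian motion $\mathsf W'$ in $\R^m$ and set
$$\tilde Y_t=Y_t+\int_0^t\big(\Sigma_s(\nu_s)-\Gamma_s\big)^{1/2}d\mathsf W'_s.$$
The added term has mean zero given $(G_s)_{s\le1}$, so $\E\Psi(Y_1)\le\E\Psi(\tilde Y_1)$, again with equality in the orthonormal case. On an extension of the probability space, $d\tilde Y_t=\Sigma_t(\nu_t)^{1/2}d\mathsf W_t$ for a Brownian motion $\mathsf W$. Let $\gamma_t$ be the law of $\sqrt t\,Z$, and put $Y^*=\int_0^1\Sigma_t(\gamma_t)^{1/2}d\mathsf W_t$. This Gaussian vector has the same law for every $\nu$.

The Araki--Yamagami inequality \cite{AY} states that
$$\|(\mathsf A^*\mathsf A)^{1/2}-(\mathsf B^*\mathsf B)^{1/2}\|_{HS}^2\le2\|\mathsf A-\mathsf B\|_{HS}^2.$$
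Apply it to the operators sending $e_j$ to $\nabla H_{1-t}f_j(x)$ and to $\nabla H_{1-t}f_j(y)$, viewed in $L^2$ of an optimal coupling $(x,y)$ of $\nu_t$ and $\gamma_t$. With It\^o's isometry, this gives
$$\E|\tilde Y_1-Y^*|^2\le2\sum_{j=1}^m\int_0^1\|\nabla^2H_{1-t}f_j\|_\infty^2\,\E W_2^2(\nu_t,\gamma_t)\,dt\le Cm\,s_k(N)^2.$$
The last step uses \eqref{gauss2}, Brownian scaling, and $\int_0^1|\omega|^2e^{-t|\omega|^2}dt\le1$. Comparing both $\nu$ and the orthonormal case with $Y^*$, we conclude that
$$\E\sup_{f\in\F_T}\zeta(f^\flat)\le\E\sup_{f\in\F_T}(L_N-\gamma)(f^\flat)+O\big(N^{-1/2}s_k(N)^{1-k/2}\big).$$
The error is $o(r_k(N))$ for both $k=1$ and $k=2$. Combine this with \eqref{periodic} and with \eqref{high}, which applies to $L_N$ as well. Letting $N\to\infty$ and then $T\to\infty$ proves \eqref{goal}.

{\em A local Poisson limit for $k\ge3$.} The kernel $N\ip vw$ has the same nonzero eigenvalues on $L^2(\nu)$ as the matrix $N\int vv^Td\nu$, so Theorem \ref{dpp} applies. Take the resulting set $\cS$ independent of $G$. Its intensity is $N\nu$, and its pair intensity is $N^2(1-\ip vw^2)\,d\nu\,d\nu$. In particular $\E|\cS|=N$ and $\Var|\cS|\le N$. The point process $\Xi=\sum_{v\in\cS}\delta_{Gv}$ satisfies
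\begin{equation}\label{mean}
\E[\Xi\mid G]=N\nu_G,
\end{equation}
and $\Xi=N\nu_G$ in the orthonormal case.

Fix $M>0$, put $\ell=(M/N)^{1/k}$, and let $y_N\to y$ in $\R^k$. We claim that, for any sequence of measures $\nu\in\M_N$, the image of $\Xi$ under $x\mapsto(x-y_N)/\ell$ converges in law to a Poisson process of constant intensity $\lambda=M\phi(y)$. The proof is a decoupling in the manner of the Chen--Stein method \cite{Chen}.

Let $f\ge0$ be Lipschitz with compact support, and put $F(x)=f((x-y_N)/\ell)$ and $\psi(s)=\E e^{-s\Xi(F)}$ for $0\le s\le1$. Then
$$-\psi'(s)=\E\sum_{v\in\cS}F(Gv)e^{-sF(Gv)}\exp\Big(-s\sum_{w\in\cS\setminus\{v\}}F(Gw)\Big).$$
With $Z$ independent of $(G,\cS)$, the matrix $G^v=G+(Z-Gv)v^T$ has the law of $G$ and is independent of $Gv$. If the inner sum is replaced by $\sum_{w\in\cS}F(G^vw)$, the right side therefore becomes
$$\gamma(Fe^{-sF})\,\E\big[|\cS|e^{-s\Xi(F)}\big]=\lambda\psi(s)\int fe^{-sf}dx+o(1).$$
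Writing $r=\ip vw$, the error made in this replacement is at most
$$N\gamma(F)^2+N^2\iint(1-r^2)\,\E\big[F(Gv)\,|F(Gw)-F(G^vw)|\big]\,d\nu(v)\,d\nu(w).$$
Recall that $\gamma(F)=O(1/N)$ and $\iint r^2d\nu\,d\nu\le1/N$. Fix $0<\delta<1/2$. The pairs with $1-r^2\le\delta$ have measure at most $2/N$, so they contribute $O(\delta)$. For the other pairs, write
$$Gw=rGv+\sqrt{1-r^2}\,Z',\qquad G^vw=rZ+\sqrt{1-r^2}\,Z',$$
where $Gv,Z,Z'$ are independent with law $\gamma$. Averaged over $Z'$, the difference $|F(Gw)-F(G^vw)|$ is at most $\delta^{-k/2}\|\nabla F\|_{L^1}|r||Gv-Z|$. Since $\|\nabla F\|_{L^1}=O(\ell^{k-1})$, these pairs contribute
$$O\big(N\,\delta^{-k/2}\ell^{k-1}N^{-1/2}\big)=O\big(\delta^{-k/2}N^{1/k-1/2}\big)=o(1).$$
As $\delta$ is arbitrary, $\psi'(s)=-\lambda\psi(s)\int fe^{-sf}dx+o(1)$ uniformly in $s$. Thus $\psi(1)\to\exp(-\lambda\int(1-e^{-f})\,dx)$, which proves the claim.

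Let $\Pi_\lambda$ be a Poisson process of intensity $\lambda$ on $I=[0,1]^k$. For a class $\F$ of $1$-Lipschitz functions on $I$, all bounded by $\sqrt k$, put
\begin{equation}\label{bdef}
b(\F,\lambda):=\E\sup_{f\in\F}\Big(\Pi_\lambda(f)-\lambda\int_If\,dx\Big).
\end{equation}
By superposition, $b$ is $2\sqrt k$-Lipschitz in $\lambda$. For a cube $q=y_q+\ell I$, write $f_q(x)=\ell f((x-y_q)/\ell)\one_q(x)$. The claim implies that, uniformly for $y_q$ in a bounded set,
\begin{equation}\label{local}
\E\sup_{f\in\F}(\Xi-N\gamma)(f_q)=\ell\big(b(\F,M\phi(y_q))+o(1)\big).
\end{equation}
Indeed, after rescaling, the supremum is continuous at configurations with no point on $\partial I$, and it is $O(1+\Xi(q))$. The counts $\Xi(q)$ are uniformly integrable, because they converge in law and their means converge to the mean of the limit.

{\em Proof of \eqref{goal} for $k\ge3$.} Let $\cL$ be the class of $1$-Lipschitz functions on $I$ that vanish at $0$. Fix $T\ge1$, and put
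$$\Omega=[-T,T]^k,\qquad\kappa(T,M)=M^{1/k-1}\int_\Omega b(\cL,M\phi(y))\,dy.$$
We bound the distance for $\nu_G$ from above, and that for $L_N$ from below, in terms of $\kappa(T,M)$.

Let $\zeta=N(\nu_G-\gamma)$. Tile $\R^k$ by the cubes $q$ of the lattice $\ell\Z^k$, and group them into cubes $Q$ of side $2^j\ell\in(\frac12,1]$, with lowest corners $y_Q$. For $1$-Lipschitz $f$ with $f(0)=0$,
\begin{align*}
\zeta(f)=\sum_Qf(y_Q)\zeta(Q)&+\sum_Q\sum_{q\subset Q}\big(f(y_q)-f(y_Q)\big)\zeta(q)\\
&+\sum_q\int_q\big(f-f(y_q)\big)\,d\zeta.
\end{align*}
We take the expected supremum of each sum. By \eqref{var}, the first gives $O(\sqrt N)$. Also by \eqref{var}, Lemma \ref{dyadic} of the appendix applies on any cube, with $\lambda$ equal to the maximum of $N\phi$ there. So the second sum gives at most $C\sqrt N\ell^{1-k/2}=CN^{1-1/k}M^{1/k-1/2}$, and the cubes $q\not\subset\Omega$ in the third give at most $\delta_TN^{1-1/k}$. For $q\subset\Omega$, use \eqref{mean}, Jensen's inequality, and \eqref{local} with $\F=\cL$. The result is a Riemann sum, and we obtain
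\begin{equation}\label{limsup}
N^{1/k}\,\E\, d_W(\nu_G,\gamma)\le\kappa(T,M)+\delta_T+CM^{1/k-1/2}+o(1).
\end{equation}

For the lower bound, fix $\eta>0$. For $g\in\cL$, let $\cL_g=\{f\in\cL:f=g\text{ on }\partial I\}$. Take $M$ so large that Lemma \ref{boundary} applies to $\lambda=M\phi(y)$ for all $y\in\Omega$. Since $b$ is Lipschitz in $\lambda$, we can cut $\Omega$ into finitely many boxes $\Omega_i$ and choose $g_i\in\cL$ such that
\begin{equation}\label{boxes}
b(\cL_{g_i},M\phi(y))\ge b(\cL,M\phi(y))-2\eta\,(M\phi(y))^{1-1/k}\qquad(y\in\Omega_i).
\end{equation}
Call $q$ {\em good} if it lies in some $\Omega_i$, at distance at least $\sqrt k\,\ell$ from $\partial\Omega_i$. The folding map $\pi(x)=(\dist(x_j,2\Z))_{j\le k}$ is $1$-Lipschitz and maps each cube of $\Z^k$ isometrically onto $I$. On the good cubes of $\Omega_i$, put $h(x)=\ell g_i(\pi(x/\ell))$. Then $|h|\le\sqrt k\,\ell$. Good cubes in different boxes are at least $2\sqrt k\,\ell$ apart, so $h$ is $1$-Lipschitz. Extend $h$ to $\R^k$, keeping both properties.

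On each good cube of $\Omega_i$ we may now replace $h$ by $\ell f(\pi(x/\ell))$, with $f\in\cL_{g_i}$ chosen separately for each cube. The boundary values do not change, so the new function is still $1$-Lipschitz and bounded by $\sqrt k\,\ell$. For large $N$ it is a test function for $d_{BL}$. Choose each $f$ to maximize the integral against $L_N-\gamma$ over its cube. Off the good cubes the function is deterministic, so that part of the integral has mean zero. On the good cubes apply \eqref{local}, in the orthonormal case, to the finitely many reflections of the classes $\cL_{g_i}$. Reflection does not change $b$, so \eqref{boxes} gives
\begin{equation}\label{liminf}
N^{1/k}\,\E\, d_{BL}(L_N,\gamma)\ge\kappa(T,M)-2\eta\int\phi^{1-1/k}dy-o(1).
\end{equation}
Take $T$ large, $\eta$ small, and then $M$ large. Since $d_{BL}\le d_W$, the bounds \eqref{limsup} and \eqref{liminf} give \eqref{goal} for both distances.
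\end{proof}

\begin{proof}[Proof of Corollary \ref{profile}]
Here $N=d$. Passing to subsequences, we may assume that $k$ is bounded or tends to infinity. In the first case both sides tend to zero. In the second, \eqref{mk} gives $\min\{2,m_k(d)\}=\min\{2,\sqrt k\,d^{-1/k}\}+o(1)$, and Theorem \ref{lower} gives the lower bound. If $k\le\log d$, the upper bound follows from Theorem \ref{upper}. If $k>\log d$, then eventually $\sqrt k\,d^{-1/k}\ge2\ge d_{BL}$. Finally,
$$\log\big(\sqrt k\,d^{-1/k}\big)=\frac12\log\frac k{k_*}+\frac{k-k_*}{2k}\log k_*,$$
which tends to $\tau/2$ for the stated choice of $k$.
\end{proof}

\section{Application: Projection Pursuit}

Let $x_1,\dots,x_n\in\R^d$ be data points, scaled so that $\frac1n\sum|x_i|^2=d$, and let $X$ be uniform on them. Then $A=\frac1n\sum\big||x_i|^2-d\big|$. If $\mathbf X$ is the matrix with rows $x_i$, then $N$ is the integer part of its stable rank $\|\mathbf X\|_{HS}^2/\|\mathbf X\|_{op}^2$. The conditional law of $X_\theta$ is the empirical measure of the projected data,
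$$\mu^\theta:=\frac1n\sum_{i=1}^n\delta_{\theta^Tx_i}.$$
The following sharpens the quantitative Diaconis--Freedman theorem of \cite{M1}.

\begin{thm}\label{pursuit}
For all $1\le k\le d$ and $t>0$, with probability at least $1-Ce^{-cNt^2}$,
$$d_{BL}(\mu^\theta,\gamma)\le(1+\epsilon_N)\,\E\, d_{BL}(L_N,\gamma)+\frac{2\sqrt k\,A}d+t,$$
and the first term on the right is at most $Cr_k(N)$. On the other hand, every frame $\theta$ satisfies $d_{BL}(\mu^\theta,\gamma)\ge\frac18\min\{2,\sqrt k\,n^{-1/k}\}$.
\end{thm}

\begin{proof}
By \cite[Theorem 5]{M1} (see also \cite[Theorem 2]{M2}), the probability that $d_{BL}(X_\theta,Z)$ exceeds its mean by $t$ is at most $Ce^{-cdt^2/B}$. That result uses only that the distance is $\sqrt B$-Lipschitz in $\theta$, and needs no centering. Now apply Theorem \ref{main}, the bounds on $\nu_G$ from the proof of Theorem \ref{upper}, and \eqref{atoms}.
\end{proof}

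Suppose, for instance, that the data have equal lengths and stable rank comparable to $n$, and that $k\ge3$. Then a typical projection is, up to a constant factor, as close to Gaussian as any set of $n$ points in $\R^k$ can be.

\section{Appendix: Lipschitz functions on a cube}

Here $k\ge3$ is fixed, and constants may depend on $k$. Cubes are half-open, $|Q|$ is the volume of $Q$, and $y_Q$ is its lowest corner. The first lemma is the dyadic estimate that goes back to Dudley \cite{Dud}.

\begin{lem}\label{dyadic}
Let $\zeta$ be a random finite signed measure on a cube $Q$ such that $\E|\zeta(q)|\le\min\{2\lambda|q|,\sqrt{\lambda|q|}\}$ for all cubes $q\subset Q$. Then
\begin{align*}
\E\sup_f\int_Q\big(f-f(y_Q)\big)\,d\zeta&\le C|Q|\lambda^{1-1/k},\\
\E\sup_f\sum_q\big(f(y_q)-f(y_Q)\big)\zeta(q)&\le C|Q|\sqrt\lambda\,\ell^{1-k/2},
\end{align*}
where the suprema are over $1$-Lipschitz functions and the sum is over the dyadic subcubes of $Q$ of side $\ell$.
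\end{lem}

\begin{proof}
For each dyadic side length $r$, approximate $f$ by its corner values on the subcubes of side $r$. The approximations at scales $r$ and $2r$ differ on each such subcube by a constant of size at most $\sqrt k\,r$. So scale $r$ contributes at most $C|Q|\min\{\lambda r,\sqrt\lambda\,r^{1-k/2}\}$. For the first bound, sum over all $r$, splitting at $r=\lambda^{-1/k}$. For the second, sum over $r\ge\ell$.
\end{proof}

The second lemma says that little is lost in \eqref{bdef} by prescribing deterministic boundary values. It is related to the equality of matching constants under different boundary conditions, conjectured in \cite{BB} and recently studied in \cite{HW}. We give a direct proof of the form needed above.

\begin{lem}\label{boundary}
For every $\eta>0$ and all sufficiently large $\lambda$, there is $g\in\cL$ such that $b(\cL_g,\lambda)\ge b(\cL,\lambda)-\eta\lambda^{1-1/k}$.
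\end{lem}

\begin{proof}
Let $\zeta=\Pi_\lambda-\lambda\,dx$, and let $\epsilon$ be the reciprocal of a large integer. By compactness, $\cL$ is covered by finitely many sets
$$\F_i=\{f\in\cL:\|f-h_i\|_\infty\le\epsilon^2\},\qquad h_i\in\cL.$$
Adding a point to $\Pi_\lambda$ changes $\sup_{f\in\F_i}\zeta(f)$ by at most $\sqrt k$. By the Poincar\'e inequality for Poisson processes \cite[Chapter 18]{LP}, this supremum has variance at most $k\lambda$. Hence there is an $i$ with
$$b(\cL,\lambda)\le b(\F_i,\lambda)+C_\epsilon\sqrt\lambda.$$

Put $\chi(x)=\min\{1,\dist(x,\partial I)/\epsilon\}$. For $f\in\F_i$, the function $\tilde f=\chi f+(1-\chi)h_i$ is $(1+\epsilon)$-Lipschitz and equals $h_i$ on $\partial I$. So $\tilde f/(1+\epsilon)\in\cL_g$, where $g=h_i/(1+\epsilon)$. The difference $f-\tilde f$ is $3$-Lipschitz and bounded by $1$. It vanishes outside the cubes of $\epsilon\Z^k$ in $I$ that touch $\partial I$, whose total volume is at most $2k\epsilon$. Applying Lemma \ref{dyadic} on each of these cubes gives
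$$b(\F_i,\lambda)\le(1+\epsilon)\,b(\cL_g,\lambda)+C\epsilon\lambda^{1-1/k}+C_\epsilon\sqrt\lambda.$$
The same lemma gives $b(\cL_g,\lambda)\le C\lambda^{1-1/k}$. Since $\sqrt\lambda=o(\lambda^{1-1/k})$, it remains to take $\epsilon$ small and then $\lambda$ large.
\end{proof}

\end{document}
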